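\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corol}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title[Almost complex products of spheres and projective spaces]{Products of spheres and complex projective spaces admitting almost complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs $(m,n)$ for which $\Ss^{2m}\times\CP^n$ admits an almost complex structure. Every even-dimensional sphere occurs, for infinitely many $n$. For each $m\geq4$, we also determine the possible Euler characteristics of closed manifolds $M$ such that $\Ss^{2m}\times M$ is almost complex. Explicit examples are given on $\Ss^4\times\CP^7$ and $\Ss^{10}\times\CP^{47}$.
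\end{abstract}

\maketitle

\section{Introduction}

An almost complex structure on a manifold $X$ of dimension $2d$ is an endomorphism $J$ of $TX$ with $J^2=-\mathrm{Id}$. It exists exactly when the structure group of $TX$ reduces to $\mathsf{U}(d)$. The manifold is called \emph{weakly complex} if $TX$ acquires a complex structure after the addition of a trivial bundle. The factors of an almost complex product are weakly complex, but they need not be almost complex.

Spheres show this difference clearly. All of them are weakly complex, while only $\Ss^2$ and $\Ss^6$ are almost complex \cite{BS}. A product of two odd-dimensional spheres is a complex manifold \cite{CE}. By \cite{DS}, the almost complex products of two even-dimensional spheres are $\Ss^2\times\Ss^2$, $\Ss^2\times\Ss^4$, $\Ss^2\times\Ss^6$ and $\Ss^6\times\Ss^6$. Gauduchon, Moroianu and Semmelmann \cite{GMS} proved that a compact, simply connected, inner symmetric space is weakly complex if and only if it is a product of even-dimensional spheres and Hermitian symmetric spaces. Their theorem does not say which of these products are almost complex.

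The first infinite family to consider is $\Ss^{2m}\times\CP^n$. Tang settled the cases $n=2,3$ (see \cite{CT}): the answer is $m\in\{1,3\}$ for $n=2$, and $m\in\{1,2,3\}$ for $n=3$. Chakraborty and Thakur \cite{CT} showed that only $m\in\{1,3\}$ is possible whenever $n>1$ and $n\not\equiv3\pmod4$. Recently, Gao, Tang and Yan \cite{GTY} constructed complex structures on products of $\Ss^4$ with several homogeneous spaces. They also observed that $\Ss^4\times\mathsf{SU}(3)/\mathrm{T}^2$ and $\Ss^4\times\mathsf{G}_2/\mathrm{T}^2$ are not almost complex.

In this article we complete the classification for $\Ss^{2m}\times\CP^n$. The remaining congruence class behaves quite differently from the others. Let $\nu$ denote the $2$-adic valuation, and put
\[
N(m)=\begin{cases}
(m-1)! & \text{if } m\equiv3\pmod4,\\
2\,(m-1)! & \text{if } m\equiv1\pmod4,\\
2^{\nu(m)+2}\,(m-1)! & \text{if } m \text{ is even}.
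\end{cases}
\]

\begin{thm}\label{A}
Let $m,n\geq1$. Then $\Ss^{2m}\times\CP^n$ admits an almost complex structure if and only if one of the following holds:
\begin{enumerate}[1)]
\item $m=1$ or $m=3$;
\item $(m,n)=(2,1)$ or $(m,n)=(2,3)$;
\item $N(m)$ divides $n+1$.
\end{enumerate}
\end{thm}

The first examples beyond 1) and 2) are $\Ss^4\times\CP^7$, $\Ss^8\times\CP^{95}$ and $\Ss^{10}\times\CP^{47}$, for $m=2,4,5$ respectively. In particular, every weakly complex space in the list of \cite{GMS} is a factor of an almost complex inner symmetric space. Theorem \ref{A} also completes the list of almost complex products of two compact, simply connected symmetric spaces of rank one (Corollary \ref{rankone}).

For an arbitrary closed manifold $M$, it is shown in \cite{CT} that an almost complex structure on $\Ss^{2m}\times M$ forces $2^{\nu(m)}(m-1)!$ to divide $2\chi(M)$. Our second result gives the optimal restriction. It is stronger by a factor of two unless $m\equiv2\pmod4$.

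\begin{thm}\label{B}
Let $m\geq4$, and put
\[
D(m)=\begin{cases}
(m-1)! & \text{if } 4\nmid m,\\
2^{\nu(m)}\,(m-1)! & \text{if } 4\mid m.
\end{cases}
\]
An integer is the Euler characteristic of a closed connected manifold $M$ with $\Ss^{2m}\times M$ almost complex if and only if it is a multiple of $D(m)$.
\end{thm}

As in \cite{DS,CT,GTY}, our starting point is to compute a top Chern class by Bott periodicity and to compare it with the Euler class. When $m$ is even, two further steps are needed. A congruence modulo $4$ gives the exact power of two in $N(m)$. A suitable nonstandard stable complex structure on $\CP^n$ then removes all further obstructions at the odd primes. We make no claim about the integrability of the resulting structures.

Section \ref{prel} collects the facts from $K$-theory that we use. In Section \ref{products} we reduce the existence problem on $\Ss^{2m}\times M$ to one equation, and in Section \ref{proj} we make its terms explicit for $M=\CP^n$. Sections \ref{proofA} and \ref{proofB} contain the proofs of the two theorems, and Section \ref{examples} contains explicit solutions. Products of arbitrarily many spheres are treated in Appendix \ref{app}.

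\section{Preliminaries}\label{prel}

All manifolds are smooth, closed and connected. Let $r\colon K(X)\to KO(X)$ be the realification map, and let $\bar\alpha$ be the conjugate of $\alpha\in K(X)$. A \emph{stable complex structure} on an even-dimensional manifold $X$ will mean a class $\alpha\in K(X)$ with $r(\alpha)=[TX]$. We rely on the following criterion.

\begin{prop}[{\cite[Thm.~1.1]{Su}, \cite[Thm.~1.7]{Th}}]\label{ST}
An oriented manifold $X$ of dimension $2d$ admits an almost complex structure, inducing one of its two orientations, if and only if it has a stable complex structure $\alpha$ with
\[
\langle c_d(\alpha),[X]\rangle=\pm\chi(X).
\]
\end{prop}

We recall some standard facts, for which we refer to \cite{Ka}. For $\alpha\in K(X)$, and $b\in KO(X)$ with complexification $b_{\mathbb C}$, one has
\[
r(\bar\alpha)=r(\alpha),\qquad r(\alpha)_{\mathbb C}=\alpha+\bar\alpha,\qquad r(b_{\mathbb C}\,\alpha)=b\,r(\alpha).
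\]
The Chern class $c_i(\alpha)$ reduces to $w_{2i}(r(\alpha))$ modulo $2$. Hence all stable complex structures on $X$ have the same Chern classes modulo $2$, and their top Chern numbers have the parity of $\chi(X)$.

Let $\beta$ generate $\widetilde K(\Ss^{2m})$. Then $s=\ch\beta$ generates $H^{2m}(\Ss^{2m},\Z)$, and $\bar\beta=(-1)^m\beta$. For every $M$, the ring $K(\Ss^{2m}\times M)$ is a free $K(M)$-module with basis $1,\beta$. Real Bott periodicity gives the following.
\begin{enumerate}[$\bullet$]
\item If $m\equiv3\pmod4$, then $\widetilde{KO}(\Ss^{2m})=0$.
\item If $m\equiv1\pmod4$, then $r(\beta)$ generates $\widetilde{KO}(\Ss^{2m})\cong\Z/2$.
\item If $4\mid m$, then $\beta=b_{\mathbb C}$ for a generator $b$ of $\widetilde{KO}(\Ss^{2m})$, and multiplication by $b$ embeds $KO(M)$ in $KO(\Ss^{2m}\times M)$.
\end{enumerate}

Finally, let $s_j(\alpha)=j!\ch_j(\alpha)$. Then $s_0(\alpha)=\rk\alpha$, and for $j\geq1$ the class $s_j(\alpha)$ is an integral polynomial in the Chern classes without constant term. In rational cohomology,
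\begin{equation}\label{newton}
\log c(\alpha)=\sum_{j\geq1}(-1)^{j-1}(j-1)!\,\ch_j(\alpha).
\end{equation}

\section{Almost complex structures on products with a sphere}\label{products}

Let $M$ be an oriented manifold of dimension $2n$, and fix $m\geq1$.

\begin{definition}
We denote by $A_m(M)$ the group of all $\eta\in K(M)$ such that $r(\beta\eta)=0$ in $KO(\Ss^{2m}\times M)$. For $\tau,\eta\in K(M)$, we set
\[
F(\eta)=\sum_{j\geq0}(-1)^j\binom{m+j-1}{j}s_j(\eta),\qquad I(\tau,\eta)=\langle c(\tau)F(\eta),[M]\rangle.
\]
\end{definition}

The number $I(\tau,\eta)$ is an integer, and it is additive in $\eta$. If $L$ is a line bundle with $c_1(L)=y$, then $F(L)=(1+y)^{-m}$.

\begin{prop}\label{crit}
The product $\Ss^{2m}\times M$ admits an almost complex structure if and only if there are a stable complex structure $\tau$ on $M$ and a class $\eta\in A_m(M)$ such that
\begin{equation}\label{main}
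(m-1)!\,I(\tau,\eta)=2\chi(M).
\end{equation}
\end{prop}

\begin{proof}
Write a class in $K(\Ss^{2m}\times M)$ as $\alpha=m+\tau+\beta\eta$, with $\tau,\eta\in K(M)$. The tangent bundle of the product has class $2m+[TM]$. Restricting to $\{\mathrm{pt}\}\times M$, we see that $\alpha$ is a stable complex structure exactly when $r(\tau)=[TM]$ and $\eta\in A_m(M)$.

Since $\ch_{m+j}(\beta\eta)=s\cdot s_j(\eta)/j!$ and $s^2=0$, formula \eqref{newton} gives
\[
c(\beta\eta)=1+(-1)^{m-1}(m-1)!\,s\,F(\eta).
\]
Thus the top Chern number of $\alpha$ is $\pm(m-1)!\,I(\tau,\eta)$. Its sign changes when $\eta$ is replaced by $-\eta$, so the claim follows from Proposition \ref{ST}.
\end{proof}

We only need partial information about $A_m(M)$.

\begin{lemma}\label{Am}
The following hold.
\begin{enumerate}[(i)]
\item Every $\eta\in A_m(M)$ satisfies $\bar\eta=(-1)^{m+1}\eta$.
\item For every $\xi\in K(M)$, the class $\xi-(-1)^m\bar\xi$ lies in $A_m(M)$.
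\item If $m\equiv3\pmod4$, then $1\in A_m(M)$. If $m\equiv1\pmod4$, then every $\eta\in A_m(M)$ has even rank.
\item If $4\mid m$, then every $\eta\in A_m(M)$ satisfies $r(\eta)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Complexifying $r(\beta\eta)=0$ gives $\beta(\eta+(-1)^m\bar\eta)=0$, which is (i). The identity $\beta(\xi-(-1)^m\bar\xi)=\beta\xi-\overline{\beta\xi}$ gives (ii). The first part of (iii) holds because $r(\beta)=0$, and the second follows by restriction to $\Ss^{2m}\times\{\mathrm{pt}\}$. For (iv), note that $r(\beta\eta)=b\,r(\eta)$.
\end{proof}

\begin{lemma}\label{first}
Let $m$ be even and $\eta\in A_m(M)$. Then $2^{\nu(m)}$ divides $I(\tau,\eta)$ for every $\tau$. If $4\mid m$, then $2^{\nu(m)+1}$ divides $I(\tau,\eta)$.
\end{lemma}

\begin{proof}
Since $\bar\eta=-\eta$, the rational class $s_j(\eta)$ vanishes for even $j$. For odd $j$, the identity
\begin{equation}\label{binom}
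\binom{m+j-1}{j}=\frac mj\binom{m+j-1}{j-1}
\end{equation}
shows that the coefficient of $s_j(\eta)$ in $F(\eta)$ is divisible by $2^{\nu(m)}$. If $4\mid m$, then $r(\eta)=0$. So the classes $c_i(\eta)$ with $i\geq1$ are divisible by $2$, and hence so are the $s_j(\eta)$.
\end{proof}

\section{Stable complex structures on complex projective spaces}\label{proj}

Let $H$ be the hyperplane bundle on $\CP^n$, and put $x=c_1(H)$ and $u=H-1$. Then $K(\CP^n)=\Z[u]/(u^{n+1})$, and the tangent bundle has class $(n+1)H-1$. We identify $c_i(\tau)$ with an integer, and we write $[x^n]f$ for the coefficient of $x^n$ in a power series $f$.

\begin{lemma}\label{conj}
Let $\xi\in K(\CP^n)$.
\begin{enumerate}[(i)]
\item If $\bar\xi=\xi$, then $\xi$ is an integral combination of $1$ and the classes $H^k+H^{-k}$, $k\geq1$.
\item If $\bar\xi=-\xi$, then $\xi$ is an integral combination of the classes $H^k-H^{-k}$, $k\geq1$, and, when $n$ is odd, of $u^n$.
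\end{enumerate}
\end{lemma}

\begin{proof}
Conjugation makes $K(\CP^n)$ a module over the group ring $R=\Z[\Z/2]$, and $\bar u=-u/(1+u)$. For $2\leq 2j\leq n$, put $v=u^{2j-1}-(j-1)u^{2j}$. Then
\[
\bar v\equiv-u^{2j-1}+ju^{2j}\pmod{u^{2j+1}}.
\]
Hence $v,\bar v$ form a $\Z$-basis of $(u^{2j-1})/(u^{2j+1})$, which is therefore a free $R$-module. Extensions with free quotient split. It follows that $K(\CP^n)$ is the direct sum of $\Z\cdot1$, a free $R$-module and, for odd $n$, the module $\Z u^n$, on which conjugation acts by $-1$.

In a free $R$-module, every element with $\bar\xi=\pm\xi$ has the form $\zeta\pm\bar\zeta$. Since the powers of $H$ span $K(\CP^n)$, the lemma follows.
\end{proof}

Let $w=(1-x)/(1+x)$. For each integer $a\geq0$, the class
\[
\tau_a=(n+1-a)H+aH^{-1}-1
\]
is a stable complex structure on $\CP^n$, and $c(\tau_a)=(1+x)^{n+1}w^a$. Modulo $4$ and below the top degree, $\tau_0$ and $\tau_1$ represent all possibilities.

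\begin{lemma}\label{mod4}
We have $w^2\equiv1\pmod4$. Every stable complex structure $\tau$ on $\CP^n$ satisfies
\[
c(\tau)\equiv(1+x)^n(1\pm x)\pmod{4,\ x^n}
\]
for one of the two signs.
\end{lemma}

\begin{proof}
The first claim holds because $w\equiv1\pmod2$. Since $r(\tau-\tau_0)=0$, Lemma \ref{conj}(ii) applies to $\tau-\tau_0$. A multiple of $u^n$ changes only $c_n$. Moreover,
\[
c(H^k-H^{-k})=1+\frac{2kx}{1-kx}.
\]
Modulo $4$, this equals $1$ for even $k$, and $1+2x/(1+x)\equiv w$ for odd $k$.
\end{proof}

From now on, let $\eta_k=H^k-(-1)^mH^{-k}$. This class lies in $A_m(\CP^n)$ by Lemma \ref{Am}(ii). We have
\begin{equation}\label{values}
\begin{aligned}
I(\tau,\eta_k)&=[x^n]\,c(\tau)\left((1+kx)^{-m}-(-1)^m(1-kx)^{-m}\right),\\
I(\tau,u^n)&=(-1)^n\,m(m+1)\cdots(m+n-1).
\end{aligned}
\end{equation}
The next lemma takes care of all odd primes at once.

\begin{lemma}\label{odd}
Let $m$ be even, and let $n\geq m$ be odd. There is an odd integer $a>0$ such that the subgroup $I(\tau_a,A_m(\CP^n))$ of $\Z$ is generated by a power of $2$.
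\end{lemma}

\begin{proof}
By Lemma \ref{Am}(ii), the class $2u^n=u^n-\bar u^n$ lies in $A_m(\CP^n)$. So the subgroup contains $E=2m(m+1)\cdots(m+n-1)$ for every $a$. It suffices to find an odd $a$ such that no odd prime divisor of $E$ divides $I(\tau_a,\eta_1)$.

Let $p$ be such a prime, and work in the ring $B=\mathbb F_p[x]/(x^{n+1})$. Write $m=qm'$, where $q$ is a power of $p$ and $p\nmid m'$. Then
\[
F(\eta_1)=(1+x^q)^{-m'}-(1-x^q)^{-m'}=-2m'x^q+\cdots,
\]
which is nonzero in $B$ because $q\leq n$. Therefore
\[
f\longmapsto[x^n]\,(1+x)^{n+1}F(\eta_1)\,f
\]
is a nonzero linear form on $B$. Since $w-1=-2x+\cdots$, the powers of $w$ span $B$. Thus there is an $a_p\geq0$ with $p\nmid I(\tau_{a_p},\eta_1)$.

In $B$ we have $w^{p^n}=1$, so the same conclusion holds for every $a\equiv a_p\pmod{p^n}$. The Chinese remainder theorem gives an odd $a>0$ satisfying all these finitely many congruences.
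\end{proof}

\section{Proof of Theorem \ref{A}}\label{proofA}

For $m=1$ and $m=3$, both factors are almost complex. In the other cases we have to decide when the equation
\begin{equation}\label{eqCP}
(m-1)!\,I(\tau,\eta)=2(n+1)
\end{equation}
has a solution as in Proposition \ref{crit}. We distinguish cases according to the parity of $m$.

\subsection{The case of odd $m\geq5$}

\begin{prop}\label{oddm}
Let $m\geq5$ be odd. Then \eqref{eqCP} has a solution if and only if $N(m)$ divides $n+1$.
\end{prop}

\begin{proof}
Let $(\tau,\eta)$ be a solution. Since $24$ divides $(m-1)!$, the integer $n$ is odd. Hence
\[
c(\tau)\equiv(1+x^2)^{(n+1)/2}\pmod2,
\]
and $c_i(\tau)$ is even for all odd $i$. In particular, $I(\tau,1)=c_n(\tau)$ is even. The series $F(\eta_k)$ is twice an integral series in $x^2$, so $I(\tau,\eta_k)$ is divisible by $4$.

By Lemmas \ref{Am} and \ref{conj}, we can write $\eta=b_0+\sum_k b_k\eta_k$ with integer coefficients, where $b_0$ is even if $m\equiv1\pmod4$. Thus $I(\tau,\eta)$ is even, and it is divisible by $4$ if $m\equiv1\pmod4$. Now \eqref{eqCP} gives $N(m)\mid n+1$.

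Conversely, suppose that $N(m)\mid n+1$. Then $n$ is odd, and the integer $b_0=(n+1)/(m-1)!$ lies in $A_m(\CP^n)$ by Lemma \ref{Am}(ii) and (iii). For $a=(n-1)/2$ we have $c(\tau_a)=(1-x^2)^a(1+x)^2$, so $c_n(\tau_a)=2(-1)^a$. Hence $(\tau_a,(-1)^ab_0)$ is a solution.
\end{proof}

\subsection{The obstruction for even $m$}

Let $m$ be even, and put $e=\nu(m)$. Define a power series $g$ by
\[
2m\,g(x)=(1-x)^{-m}-(1+x)^{-m}.
\]
It involves only odd powers of $x$ and begins with $x$. By \eqref{binom}, its coefficients lie in the ring $\Z_{(2)}$ of fractions with odd denominator. The congruences below are taken in this ring. By \eqref{values},
\begin{equation}\label{J}
I(\tau,\eta_k)=-2m\,J_k(\tau),\qquad\text{where}\quad J_k(\tau)=[x^n]\,c(\tau)\,g(kx).
\end{equation}

\begin{lemma}\label{Jk}
Let $\tau$ be a stable complex structure on $\CP^n$.
\begin{enumerate}[(i)]
\item If $k$ is even, then $J_k(\tau)\equiv k\,c_{n-1}(\tau)\pmod8$.
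\item If $k$ is odd and $n\geq m+e+2$, then $J_k(\tau)\equiv0\pmod4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For even $k$ we have $g(kx)\equiv kx\pmod8$, which gives (i).

For odd $k$ we have $g(kx)\equiv k\,g(x)\pmod4$. Since $g$ has no constant term, Lemma \ref{mod4} shows that $J_k(\tau)\equiv kJ\pmod4$, where
\[
J=[x^n]\,(1+x)^n(1\pm x)\,g(x).
\]
By the definition of $g$,
\[
2mJ=[x^n]\,(1+x)^n(1\pm x)(1-x)^{-m}-[x^n]\,(1+x)^{n-m}(1\pm x).
\]
The second term vanishes, because it involves a polynomial of degree $n-m+1<n$. In the first term, substitute $1+x=(1-x)+2x$. This gives
\[
2mJ=\sum_{i=0}^n2^i\binom ni\,[x^n]\,x^i(1-x)^{n-m-i}(1\pm x).
\]
For $i\leq n-m$ we again meet a polynomial of degree $n-m+1$, and the summand vanishes. Hence $2^{n-m+1}$ divides $2mJ$. So $J$ is divisible by $2^{n-m-e}$, and therefore by $4$.
\end{proof}

\begin{prop}\label{nec}
Let $m$ be even and $(m,n)\neq(2,1),(2,3)$. If \eqref{eqCP} has a solution, then $N(m)$ divides $n+1$.
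\end{prop}

\begin{proof}
Let $(\tau,\eta)$ be a solution. By Lemmas \ref{Am} and \ref{conj}, the class $\eta$ is an integral combination of the $\eta_k$ and, for odd $n$, of $u^n$.

We first show that $n$ is odd and that $n\geq m+e+2$. If $m\geq4$, Lemma \ref{first} shows that $2^{e-1}(m-1)!$ divides $n+1$. This number is even and at least $m+e+3$, which proves the claim. Suppose that $m=2$. If $n$ were even, \eqref{J} would give $4\mid I(\tau,\eta)=2(n+1)$, which is absurd. So $n$ is odd, and $n\geq5$ by assumption.

Since $n\geq5$, formula \eqref{values} shows that $I(\tau,u^n)$ is divisible by $m(m+2)(m+4)$, and hence by $2^{e+3}$. By Lemma \ref{Jk}, all $J_k(\tau)$ are even. Thus $2^{e+2}$ divides $I(\tau,\eta)$, and \eqref{eqCP} gives $4\mid n+1$.

It follows that
\[
c_{n-1}(\tau)\equiv\binom{n+1}2\equiv0\pmod2.
\]
A second application of Lemma \ref{Jk} shows that all $J_k(\tau)$ are divisible by $4$. Hence $2^{e+3}$ divides $I(\tau,\eta)$, and \eqref{eqCP} gives $2^{e+2}(m-1)!\mid n+1$.
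\end{proof}

\subsection{Existence for even $m$}

The two sporadic cases are known, and they are quickly checked with \eqref{values}. For $(m,n)=(2,1)$ we have $I(\tau_0,-\eta_1)=4$. For $(m,n)=(2,3)$ we have $c_2(\tau_1)=0$, and so $I(\tau_1,-\eta_1)=8$. The following proposition therefore completes the proof of Theorem \ref{A}.

\begin{prop}\label{suff}
Let $m$ be even. If $N(m)$ divides $n+1$, then \eqref{eqCP} has a solution.
\end{prop}

\begin{proof}
The hypothesis implies that $n\equiv7\pmod8$ and $n\geq m$. Choose an odd $a$ as in Lemma \ref{odd}, and write $I(\tau_a,A_m(\CP^n))=2^t\Z$. Since $w^2\equiv1\pmod4$,
\[
c_{n-1}(\tau_a)\equiv c_{n-1}(\tau_1)=\frac{n(3-n)}2\equiv2\pmod4.
\]
Lemma \ref{Jk}(i) gives $J_2(\tau_a)\equiv4\pmod8$. By \eqref{J}, the integer $I(\tau_a,\eta_2)$ has valuation $e+3$, so $t\leq e+3$. The integer $2(n+1)/(m-1)!$ is a multiple of $2^{e+3}$. Hence it equals $I(\tau_a,\eta)$ for some $\eta\in A_m(\CP^n)$.
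\end{proof}

\begin{corol}\label{rankone}
A product of two compact, simply connected symmetric spaces of rank one is almost complex if and only if it is one of the following:
\begin{enumerate}[1)]
\item a product of two odd-dimensional spheres;
\item $\CP^k\times\CP^n$, $\Ss^6\times\CP^n$ or $\Ss^6\times\Ss^6$;
\item $\Ss^4\times\CP^1$ or $\Ss^4\times\CP^3$;
\item $\Ss^{2m}\times\CP^n$ with $N(m)\mid n+1$.
\end{enumerate}
\end{corol}

\begin{proof}
The spaces $\mathbb{HP}^k$ with $k\geq2$ and the Cayley plane are not weakly complex \cite{GMS}, so they cannot occur as factors. Products of two spheres are covered by \cite{CE,DS}, and products of complex projective spaces are complex. Theorem \ref{A} covers the remaining even-dimensional products.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{proofB}

Let $m\geq4$. Put $\delta=2$ if $4\nmid m$, and $\delta=2^{\nu(m)+1}$ if $4\mid m$. Then $2D(m)=\delta\,(m-1)!$.

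\subsection{Divisibility of the Euler characteristic}

Suppose that $\Ss^{2m}\times M$ is almost complex. Then $M$ is orientable and of even dimension $2n$, and \eqref{main} has a solution $(\tau,\eta)$. We must show that $\delta$ divides $I(\tau,\eta)$. For even $m$, this is Lemma \ref{first}.

Let $m$ be odd, and work in integral cohomology modulo torsion. Since $\bar\eta=\eta$, the classes $c_j(\eta)$ and $s_j(\eta)$ vanish for odd $j$. Newton's identities read
\[
s_{2i}+c_2s_{2i-2}+\cdots+c_{2i-2}s_2+2i\,c_{2i}=0.
\]
By induction, all $s_{2i}(\eta)$ with $i\geq1$ are divisible by $2$. Therefore
\[
I(\tau,\eta)\equiv\rk\eta\cdot\langle c_n(\tau),[M]\rangle\equiv\rk\eta\cdot\chi(M)\pmod2.
\]
Since $m\geq5$, equation \eqref{main} shows that $\chi(M)$ is even. Thus $I(\tau,\eta)$ is even, as required.

\subsection{Construction of the manifolds}

Let $M=M_1\#M_2$ be an oriented connected sum of dimension $2n$, with collapse maps $f_i\colon M\to M_i$. These maps have degree one, and
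\[
[TM]=f_1^*[TM_1]+f_2^*[TM_2]-2n\quad\text{in }KO(M).
\]
So stable complex structures $\tau^{(i)}$ on $M_i$ give a stable complex structure $\tau=f_1^*\tau^{(1)}+f_2^*\tau^{(2)}-n$ on $M$. Classes of positive degree pulled back from different summands have zero product. Hence, for $\eta\in A_m(M_i)$, we have $f_i^*\eta\in A_m(M)$ and
\begin{equation}\label{sum}
I(\tau,f_i^*\eta)=I(\tau^{(i)},\eta),
\end{equation}
provided that $\eta$ has rank zero or the structure on the other summand is trivial.

\begin{lemma}\label{model}
There is a manifold $M_0$ of dimension $2n\geq4$, with even Euler characteristic, which carries a stable complex structure $\tau$ and a class $\eta\in A_m(M_0)$ with $I(\tau,\eta)=\delta$.
\end{lemma}

\begin{proof}
If $m\equiv3\pmod4$, take $M_0=\CP^3$, $\tau=\tau_1$ and $\eta=-1$. Then $I(\tau,\eta)=-c_3(\tau_1)=2$.

If $m\equiv1\pmod4$, let $M_0$ be the blow-up of $\CP^2$ at a point, and let $\tau$ be its complex tangent bundle. Let $L$ be the pull-back of $H$. The classes $2$ and $L+\bar L-2$ lie in $A_m(M_0)$, and
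\[
I(\tau,2)=2\chi(M_0)=8,\qquad I(\tau,L+\bar L-2)=m(m+1).
\]
These two numbers have greatest common divisor $2$.

Finally, let $m$ be even. Choose an odd $n\geq m$. Let $M_1=\CP^n$ carry the structure $\tau_a$ of Lemma \ref{odd}, and let $M_2=\CP^1\times\CP^{n-1}$ carry its complex tangent bundle. Let $v\in K(M_2)$ be the pull-back of $u\in K(\CP^1)$. Then $I(TM_2,v)=-mn$.

The class $2v=v-\bar v$ always lies in $A_m(M_2)$. If $m\equiv2\pmod4$, so does $v$, because $\beta v$ is pulled back from $\Ss^{2m+2}$ and $\widetilde{KO}(\Ss^{2m+2})=0$. In both cases $I(TM_2,A_m(M_2))$ contains an odd multiple of $\delta$.

Put $M_0=M_1\#M_2$, so that $\chi(M_0)=3n-1$ is even. As $m$ is even, all elements of $A_m(M_i)$ have rank zero. By \eqref{sum}, the group $I(\tau,A_m(M_0))$ contains a power of $2$ and an odd multiple of $\delta$. Hence it contains $\delta$.
\end{proof}

Now let $k\in\Z$. Connected sum with $\Ss^2\times\Ss^{2n-2}$ raises the Euler characteristic by $2$, and connected sum with $\Ss^1\times\Ss^{2n-1}$ lowers it by $2$. Since $D(m)$ is even, these operations turn $M_0$ into a manifold $M$ with $\chi(M)=kD(m)$.

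The added summands are stably parallelizable, and we give them the trivial stable complex structure. By \eqref{sum}, the manifold $M$ carries a pair $(\tau,\eta)$ with $I(\tau,\eta)=\delta$. Then
\[
(m-1)!\,I(\tau,k\eta)=2kD(m)=2\chi(M),
\]
and $\Ss^{2m}\times M$ is almost complex by Proposition \ref{crit}. This completes the proof of Theorem \ref{B}.

\section{Explicit examples of almost complex structures}\label{examples}

Table \ref{table} lists the first values of the constants in the two theorems. It shows that projective spaces attain the bound of Theorem \ref{B} for $m=7$. By the definitions, this happens exactly when $m\equiv3\pmod4$.

\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
sphere & $\Ss^4$ & $\Ss^8$ & $\Ss^{10}$ & $\Ss^{12}$ & $\Ss^{14}$ & $\Ss^{16}$\\ \hline
$N(m)$ & $8$ & $96$ & $48$ & $960$ & $720$ & $161280$\\
$D(m)$ & -- & $24$ & $24$ & $120$ & $720$ & $40320$\\ \hline
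\end{tabular}
\vspace{0.1cm}
\caption{The constants of Theorems \ref{A} and \ref{B}.}\label{table}
\end{table}

\begin{example}
Consider $\Ss^4\times\CP^7$. The class $c(\tau_1)=(1+x)^7(1-x)$ has $c_2=14$, $c_4=0$ and $c_6=-14$. Moreover,
\[
F(\eta_k)=-4kx-8k^3x^3-12k^5x^5-16k^7x^7.
\]
Therefore $I(\tau_1,\eta_k)=56k-168k^5-16k^7$. This equals $-128$ for $k=1$ and $-7312$ for $k=2$, so
\[
I(\tau_1,57\eta_1-\eta_2)=16=\chi(\Ss^4\times\CP^7).
\]
Thus the stable complex structure
\[
1+7H+H^{-1}+\beta\left(57(H-H^{-1})-(H^2-H^{-2})\right)
\]
satisfies the condition of Proposition \ref{ST}.
\end{example}

\begin{example}
Consider $\Ss^{10}\times\CP^{47}$. Here $c(\tau_{23})=(1-x^2)^{23}(1+x)^2$, so $c_{47}(\tau_{23})=-2$. The stable complex structure
\[
4+25H+23H^{-1}-2\beta
\]
has top Chern number $4!\cdot4=96=\chi(\Ss^{10}\times\CP^{47})$.
\end{example}

\appendix

\section{Products of arbitrarily many spheres}\label{app}

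By Theorem \ref{A}, every even-dimensional sphere becomes almost complex after multiplication by a suitable projective space. Products of even-dimensional spheres cannot play the same role. The following extension of \cite{DS} to any number of factors shows this.

\begin{prop}
A product $X=\Ss^{2m_1}\times\cdots\times\Ss^{2m_k}$, with all $m_i\geq1$, is almost complex if and only if it is a product of copies of $\Ss^2$, $\Ss^6$ and $\Ss^2\times\Ss^4$.
\end{prop}

\begin{proof}
The three listed manifolds are almost complex. For the converse, let $y_i$ generate the top cohomology of the $i$-th factor. For a nonempty subset $P\subset\{1,\dots,k\}$, put $y_P=\prod_{i\in P}y_i$ and $d_P=\sum_{i\in P}m_i$.

By Bott periodicity, a complex structure on $TX$ has $\ch(TX)=\rk TX+\sum_Pa_Py_P$ with $a_P\in\Z$. Since $y_P^2=0$, formula \eqref{newton} gives
\[
c(TX)=\prod_P\left(1+(-1)^{d_P-1}(d_P-1)!\,a_P\,y_P\right).
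\]
The real bundle $TX$ is stably trivial, so $a_P=0$ whenever $d_P$ is even. Modulo $3$, only the factors with $d_P\in\{1,3\}$ remain.

The top Chern number is $\pm2^k$, which is nonzero modulo $3$. Hence $\{1,\dots,k\}$ is a disjoint union of sets $P$ with $d_P\in\{1,3\}$. Each such set corresponds to $\Ss^2$, $\Ss^6$, $\Ss^2\times\Ss^4$ or $\Ss^2\times\Ss^2\times\Ss^2$.
\end{proof}

\end{document}
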